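# Regional Mirror Procedure: Controlling False Discovery Rate for Data-Defined Clusters under Arbitrary Gaussian Dependence

Claude

*Autonomous unpublished manuscript*

## Abstract

Spatial data are commonly analyzed by thresholding a map and reporting the largest connected clusters. The same data then both create and test the hypotheses, and the false discovery rate (FDR) corrections in routine use rest on approximations. We show that their FDR can be arbitrarily close to one. We then propose the regional mirror (RM) procedure, which controls the cluster-level FDR at the nominal level in finite samples, for every Gaussian covariance, every mean and every cluster statistic. Each cluster is calibrated in its own mirror image of the map, in which that cluster has changed sign. The covariance may be known up to scale, or completely unknown if replicate maps are available. The procedure needs no merging of clusters and no logarithmic correction. We also bound its loss of power. When the covariance is well conditioned and discoveries are plentiful, it keeps all but a vanishing fraction of the discoveries that the uncorrected rule makes at asymptotically the same level. With unknown covariance, the number of replicates may grow arbitrarily slowly.

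## 1 Introduction

Consider a map of test statistics indexed by the sites of a graph. Investigators usually care about contiguous regions, so they threshold the map and treat each connected component as one finding. The number, positions and shapes of the hypotheses are then random, and spatial correlation links their statistics. We describe two settings in which this problem arises.

In neuroimaging, clusters are usually ranked by their extent or mass. Familywise error control for clusters is well developed (Goeman et al., 2023), although parametric versions are sensitive to the assumed covariance (Eklund et al., 2016). For the FDR, the standard method applies the procedure of Benjamini and Hochberg (1995, BH) to the p-values of the observed clusters (Chumbley et al., 2010). Related rules have been justified by Poisson approximations (Siegmund et al., 2011; Chouldechova, 2014) or, for peaks, asymptotically (Schwartzman et al., 2011). Benjamini and Heller (2007) and He et al. (2026) work with regions that are specified separately from the test statistics. Perone Pacifico et al. (2004) allow data-defined clusters, but bound the false ones through a simultaneous confidence set for the null region.

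In astronomy, the number of false sources is often estimated by the number of detections in the negated image (Serra et al., 2012). The sample swap in ChIP-seq peak calling is similar (Zhang et al., 2008). The resulting threshold resembles that of Barber and Candès (2015), whose proof needs independent null signs, and the signs of clusters in a correlated field are dependent. Zhang (2026) studies such thresholds under dependence for a fixed family of hypotheses. A recent preprint (EXCEED, 2026) obtains a region-level FDR bound from reference images, for a rule that flags all or none of the components at a fixed threshold.

These applications raise the following question. Can one choose the cutoff for data-defined clusters from the data, as BH does, and control the FDR in finite samples under general spatial dependence, without the logarithmic factor of Benjamini and Yekutieli (2001)? To our knowledge, this has remained open. We answer it for Gaussian fields. Our contributions are as follows.

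- *Finite sample FDR control.* The RM procedure is valid for all means, covariances, graphs and cluster statistics (Theorem 1). The two rules in common use are not (Example 1).
- *Unknown covariance.* With replicate maps, validity is exact for any numbers of sites and replicates, with no model for the covariance (Proposition 1).
- *Power.* We give a nonasymptotic comparison with the uncorrected rules (Theorem 3), and conditions under which the loss vanishes (Theorem 4 and Corollary 1).

| Information on the noise | Construction | Uncorrected counterpart |
|---|---|---|
| Covariance known up to scale | Reflection (Example 2) | Counting negative clusters |
| Covariance unknown, replicates | Rotation (Example 3) | Counting negative clusters |
| Covariance known | Resampling (Section 2.4) | BH on expected cluster counts |

*Table 1: The three versions of the procedure.*

Several ingredients come from earlier work. Our selection step is the e-BH procedure for compound e-values (Blanchard and Roquain, 2008; Wang and Ramdas, 2022; Ren and Barber, 2024; Ignatiadis et al., 2024). Recomputing a threshold after altering the data for one hypothesis is used by Barber et al. (2020), Fithian and Lei (2022) and Lee and Ren (2024). Deng et al. (2023) reflect each possibly null component separately and pool the mirror images into one count. Rotating replicates is classical (Langsrud, 2005). These multiple testing methods concern a fixed list of hypotheses. Here every subset of sites is a potential hypothesis, and the reflections need not commute. We handle this by constructing mirror images whose distributions are all dominated by one law.

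Section 2 presents the procedure and its validity. Section 3 studies its power, and Section 4 discusses limitations. The proofs are in the supplement.

## 2 Methodology

### 2.1 Basic setups

Let $V$ be a set of $N$ sites. We observe $X\sim N(\mu,\Sigma)$ in $\mathbb R^V$, where $\mu$ is arbitrary and $\Sigma$ may be singular. A nonempty $S\subseteq V$ is *null* if $\mu_S=0$, and $\mathcal H_0$ denotes the family of null sets. For a reported family $\widehat{\mathcal S}$,
$$
\mathrm{FDP}=\frac{|\widehat{\mathcal S}\cap\mathcal H_0|}{|\widehat{\mathcal S}|\vee1},\qquad \mathrm{FDR}=\mathbb E(\mathrm{FDP}).
$$
The target level is $\alpha\in(0,1)$.

A *detector* is a family of measurable scores $\psi_S:\mathbb R^S\to\mathbb R\cup\{-\infty\}$. The region $S$ is *detected* in a map $x$ if $\psi_S(x_S)>-\infty$.

Our main example is the *cluster detector*. Given a graph on $V$ and a threshold $u>0$, a cluster is a connected component $C$ of $\{j:x_j>u\}$. Its *rim* $\partial C$ consists of the sites outside $C$ that are adjacent to it. The detected region is $S=C\cup\partial C$, and its score may be any function of $x_S$, such as the extent $|C|$ or the mass $\sum_{j\in C}(x_j-u)$. We include the rim so that detection depends on $x_S$ alone. Section 2.4 treats clusters without their rims.

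For real $s$, define
$$
R_x(s)=\#\{S:\psi_S(x_S)\ge s\},\qquad A_x(s)=R_{-x}(s),\qquad \lambda(s)=\mathbb E R_\varepsilon(s),
$$
where $\varepsilon\sim N(0,\Sigma)$. The uncorrected rules report the regions with score at least $s$, lowering $s$ as far as possible subject to $A_X(s)\le\alpha R_X(s)$ or to $\lambda(s)\le\alpha R_X(s)$. Neither is valid.

**Example 1.** Take $\mu=0$, so that the FDR is the probability of any report, and score clusters by extent. The graph is a disjoint union of paths grouped into *bundles*. All sites of a bundle equal one standard normal variable, and different bundles are independent. Put $q=\mathbb P\{N(0,1)>u\}$.

(i) For $k=1,\dots,K$, let bundle $k$ consist of $n_k$ paths with $K+1-k$ sites each, where $\alpha n_k\ge1+n_1+\dots+n_{k-1}$. If bundle $k$ exceeds $u$, then $1+A_X(s)\le\alpha R_X(s)$ at $s=K+1-k$. So even with the usual offset of one, the first rule has FDR at least $1-(1-q)^K$.

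(ii) Choose $u$ so that $q=1/K$. For each $k\le K$, take $\lfloor\alpha K/(2k)\rfloor$ bundles, each consisting of $k$ paths with $K+2-k$ sites. Then $\lambda(K+2-k)\le\alpha k/2$. If any bundle exceeds $u$, then $\lambda(s)\le\alpha R_X(s)/2$ for some $s\ge2$. So the second rule has FDR at least $1-\exp\{1-(\alpha/2)\sum_{k\le K}1/k\}$.

Both bounds tend to one as $K\to\infty$. BH applied to the cluster p-values $\lambda(s)/\lambda(1)$ also fails in (ii). Indeed, adding enough independent isolated sites makes the number of clusters at most $2\lambda(1)$ with probability close to one.

### 2.2 Regional mirrors

Negating one cluster while keeping the rest of the map fixed does not preserve the law of a correlated field. The remaining sites must move as well.

**Definition 1 (Regional mirror).** A regional mirror assigns to each nonempty $S\subseteq V$ an event $G_S$, on which $S$ is called *available*, and a random map $Y^S$, such that:

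(a) $(Y^S)_S=-X_S$ on $G_S$;

(b) there is a probability measure $\nu$, not depending on $S$, with
$$
\mathbb E\{\mathbf 1(G_S)F(Y^S)\}\le\int F\,d\nu
$$
for all $S\in\mathcal H_0$ and all measurable $F\ge0$.

The measure $\nu$ may depend on $(\mu,\Sigma)$ and need not be known.

**Example 2 (Reflection).** Define the linear map $P_S$ by
$$
(P_Sx)_S=x_S,\qquad (P_Sx)_{S^c}=\Sigma_{S^cS}\Sigma_{SS}^{+}x_S,
$$
where $+$ denotes the pseudoinverse. Let $\rho_S=I-2P_S$, which is an involution. Take $Y^S=\rho_SX$, with every region available. This requires $\Sigma$ only up to a positive multiple.

**Example 3 (Rotation).** Suppose $\Sigma$ is unknown, but we have an $m\times N$ matrix $Z$, independent of $X$, whose rows are independent $N(0,\Sigma)$. For $n$ independent and identically distributed Gaussian maps, $X$ is $\sqrt n$ times their average, and the rows of $Z$ are $m\le n-1$ orthonormal residual contrasts.

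Fix $a\in(0,1)$. Let $z$ be the submatrix of $Z$ with columns in $S$, and put $T_S=X_S^\top(z^\top z)^+X_S$. Define
$$
G_S=\Big\{\operatorname{rank}z<m,\quad X_S\in\operatorname{range}(z^\top),\quad T_S\le\frac{1-a}{1+a}\Big\}.
$$
On $G_S$, choose a unit vector $v\in\ker z^\top$ as a measurable function of $z$, and set
$$
c=-(1+a)z(z^\top z)^+X_S+\{1-a^2-(1+a)^2T_S\}^{1/2}v,\qquad Y^S=aX+Z^\top c .
$$
By construction,
$$
z^\top c=-(1+a)X_S,\qquad a^2+\|c\|^2=1. \tag{1}
$$
Thus $Y^S$ is a unit-length combination of the maps, chosen to reverse the sign on $S$. It is close to $X$ when $a$ is close to one.

**Proposition 1.** *For every $(\mu,\Sigma)$, Example 2 is a regional mirror with $\nu=N(\mu,\Sigma)$, and Example 3 is a regional mirror with $\nu=N(a\mu,\Sigma)$.*

### 2.3 Regional mirror procedure

A *calibration rule* is a measurable function $r:\mathbb R^V\to[1,\infty)$. It serves as a guess of the number of discoveries in a map. Its choice affects only the power.

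**Algorithm 1 (Regional mirror procedure).**

*Input:* $X$, a detector, a regional mirror, a calibration rule $r$, and $\alpha$.

1. For each available region $S$ detected in $X$, compute
$$
p_S=A_{Y^S}\{\psi_S(X_S)\},\qquad r_S=r(Y^S).
$$
2. Call $S$ a *candidate* if $p_S\le\alpha r_S$.
3. Let $\hat k$ be the largest integer $k\ge0$ such that at least $k$ candidates have $r_S\le k$.

*Output:* the family $\widehat{\mathcal S}$ of candidates with $r_S\le\hat k$.

In $Y^S$, the region $S$ is a negative detection, and $p_S$ is its rank among all negative detections. For the cluster detector, each region costs one linear solve and two labelings of connected components.

Every reported region satisfies $r_S\le\hat k\le|\widehat{\mathcal S}|$. Hence
$$
\mathrm{FDP}\le\sum_{S\in\mathcal H_0}\frac{\mathbf 1(S\text{ is a candidate})}{r_S}. \tag{2}
$$
The terms of (2) involve different mirror images. Definition 1 lets us evaluate all of them at one common map $y$, where at most $\alpha r(y)$ negative detections have rank at most $\alpha r(y)$.

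**Theorem 1 (Finite sample FDR control).** *For any regional mirror, detector and calibration rule, the RM procedure has $\mathrm{FDR}\le\alpha$. In particular, this holds for all $(\mu,\Sigma)$ with the reflection mirror, and for all $(\mu,\Sigma)$, $m$ and $N$ with the rotation mirror.*

By conditioning, the detector and the rule may also depend on anything independent of $(X,Z)$. For instance, the map may be studentized using held-out residual contrasts.

### 2.4 Two variants

*Resampling.* Since $p_S\ge1$, Algorithm 1 reports either nothing or at least $1/\alpha$ regions. This restriction disappears when $\Sigma$ is known. Draw $\xi\sim N(0,\Sigma)$ independently of $X$, declare every region available, and replace the quantities in Step 1 by
$$
Y^S=X+P_S(\xi-X),\qquad p_S=\lambda\{\psi_S(X_S)\},\qquad r_S=r(Y^S).
$$

**Theorem 2.** *For all $(\mu,\Sigma)$ and any detector and calibration rule, the resampled procedure has $\mathrm{FDR}\le\alpha$.*

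*Clusters without rims.* One may prefer to report a cluster $C$ itself, and to count it as false whenever $\mu_C=0$. Let $\varphi_C(y)$ be the score of $C$ as a cluster of $\rho_Cy$, or $-\infty$ if it is not one. Use
$$
A_y(s)=\#\{C:\varphi_C(y)\ge s\},\qquad p_C=A_{Y^C}\{\varphi_C(Y^C)\},
$$
and discard $C$ if $\varphi_C(Y^C)=-\infty$. With the reflection mirror, $\varphi_C(Y^C)$ is exactly the observed score. With the rotation mirror, build $\rho_C$ from any covariance estimate independent of $(X,Z)$.

Theorem 1 holds for this variant, and our proof covers it. The price is computational, because evaluating $A_y$ involves the connected subsets of $\{j:y_j<-u\}$.

## 3 Choice of the Calibration Rule

### 3.1 Comparison with the uncorrected rules

This section concerns Algorithm 1 and its resampled version. Write $L_x=A_x$ for the former and $L_x=\lambda$ for the latter. In both cases $p_S=L_{Y^S}\{\psi_S(X_S)\}$. The uncorrected rule at level $\beta$ reports the family $\mathcal B_x(\beta)$ of the $k_x(\beta)$ highest-scoring regions, where
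$$
k_x(\beta)=\max\{R_x(s):L_x(s)\le\beta R_x(s)\},\qquad\max\emptyset=0 .
$$
Fix $\eta\in(0,1]$, draw $b$ uniformly from $[\eta,2\eta]$ independently of everything else, and use
$$
r(x)=\max\{1,\ e^{-b}k_x(\alpha e^{-b})\}. \tag{3}
$$
Randomizing a threshold to avoid instability is a familiar device (Dwork and Roth, 2014). Here it avoids the levels at which $k_X$ jumps.

Call a detected region $S$ *$D$-stable* if it is available and
$$
\sup_s|R_{Y^S}(s)-R_X(s)|\le D,\qquad \sup_s|L_{Y^S}(s)-L_X(s)|\le D .
$$
The *sensitivity* $D$ is the least integer such that all but at most $D$ detected regions are $D$-stable. It does not depend on $b$. Let $M$ be the number of detected regions, and put
$$
\beta_0=\alpha e^{-3\eta},\qquad k_0=k_X(\beta_0),\qquad \delta=\frac{D}{\beta_0k_0}.
$$

**Theorem 3 (Retention of discoveries).** *Condition on all random variables except $b$. Suppose $k_0\ge1$ and $\delta\le\eta/12$. With probability at least*
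$$
1-\frac{12\,\delta}{\eta^2}\log\frac M{k_0},
$$
*the procedure with rule (3) reports every $D$-stable region of $\mathcal B_X(\beta_0)$. It then misses at most $D$ regions of $\mathcal B_X(\beta_0)$.*

This comparison assumes nothing about the signal or about the shape of the estimated FDR curve.

### 3.2 Bounds on the sensitivity

Consider the cluster detector on a graph whose degrees are at most $d$, where $d\ge1$. Call the score *quantized* if there are $Q$ fixed cut points, including $u$, such that $\psi_S$ depends only on the cell in which each $x_j$ lies. Extent is quantized with $Q=1$. Mass and peak height are quantized once the map is rounded to finitely many values.

**Theorem 4.**

*(a) Suppose $\Sigma$ has a positive diagonal and at most $w$ nonzero entries per row. Let $\ell$ be the size of the largest detected region. For reflection and resampling, with any score, $D\le dw\ell$.*

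*(b) Let $N\to\infty$ with $d$, $Q$ and $\kappa$ fixed. Suppose the score is quantized, the eigenvalues of $\Sigma$ lie in $[1/\kappa,\kappa]$, and $\|\mu\|^2\le\kappa N$. For reflection and resampling, $D=O_P(N^{3/4})$. For rotation with $m\le N$, $m\to\infty$ and $a=1-m^{-3/4}$, we have $D=O_P(Nm^{-1/4})$.*

Part (b) needs neither stationarity nor any relation between the covariance and the graph. The condition on $\mu$ says that the mean squared signal of the $z$-scores is bounded.

**Corollary 1.** *In the setting of Theorem 4(b), suppose $\mathbb P\{k_X(\beta)\ge c_0N\}\to1$ for some fixed $\beta<\alpha$ and $c_0>0$. Take $\eta=N^{-1/10}$ for reflection and resampling, and $\eta=m^{-1/10}$ for rotation. Then the reported proportion of $\mathcal B_X(\alpha e^{-3\eta})$ tends to one in probability, while $\mathrm{FDR}\le\alpha$ for every $N$ and $m$.*

Theorem 3 also covers sparse signals. Under Theorem 4(a) with fixed $\eta$, it suffices that $k_0\gg dw\ell\log N$.

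## 4 Discussions

We have shown that data-defined clusters can be selected with finite sample FDR control under arbitrary Gaussian dependence, even when the covariance is unknown. Under the conditions of Corollary 1, this guarantee costs asymptotically nothing relative to the uncorrected rules.

Several limitations remain. First, the rotation mirror is unavailable for regions that are too large or too strong relative to $m$, so it may miss the most obvious clusters. One can add the discoveries of any procedure with familywise error at most $\alpha_0$. The union has FDR at most $\alpha+\alpha_0$, because adding true discoveries cannot increase the FDP. Second, we have proved validity but no power bound for the variant without rims. Third, both mirror constructions use Gaussianity, although Theorem 1 applies to any model that admits a regional mirror. Finally, our results are theoretical. We have not assessed the procedure numerically, and the rates in Section 3 are not claimed to be sharp.

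## Supplement: Proofs of the Theoretical Results

### S.1 Finite sample FDR control

We use two lemmas, proved at the end of this subsection.

**Lemma 1.** *If $\varepsilon\sim N(0,\Sigma)$, then $(I-P_S)\varepsilon$ is independent of $\varepsilon_S$, and $\rho_S\varepsilon\sim N(0,\Sigma)$.*

**Lemma 2.** *For a finite list of real numbers $(s_i)$ and $t\ge0$, at most $t$ indices $i$ satisfy $\#\{j:s_j\ge s_i\}\le t$.*

**Proof of Theorem 1.** For Algorithm 1, put $\varphi_S(y)=\psi_S(-y_S)$. For the variant without rims, use the functions $\varphi_S$ of Section 2.4, conditioning on the covariance estimate if there is one. In both cases $A_y(s)=\#\{S:\varphi_S(y)\ge s\}$. Moreover, every candidate has $\varphi_S(Y^S)>-\infty$ and $p_S=A_{Y^S}\{\varphi_S(Y^S)\}$. For Algorithm 1 this follows from Definition 1(a).

Define
$$
F_S(y)=\frac{\mathbf 1\big[\varphi_S(y)>-\infty,\ A_y\{\varphi_S(y)\}\le\alpha r(y)\big]}{r(y)} .
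$$
Lemma 2 gives $\sum_SF_S(y)\le\alpha$ for every $y$. By (2) and Definition 1(b),
$$
\mathrm{FDR}\le\sum_{S\in\mathcal H_0}\mathbb E\{\mathbf 1(G_S)F_S(Y^S)\}\le\int\sum_{S\in\mathcal H_0}F_S\,d\nu\le\alpha. \qquad\square
$$

**Proof of Proposition 1.** Property (a) is immediate for reflection, and it follows from (1) for rotation. For (b), fix $S\in\mathcal H_0$ and write $P=P_S$ and $\varepsilon=X-\mu$. Since $Px$ depends only on $x_S$, we have $P\mu=0$. For reflection, $Y^S=\mu+\rho_S\varepsilon\sim N(\mu,\Sigma)$ by Lemma 1.

For rotation, let $Z_1,\dots,Z_m$ be the rows of $Z$, and let $\Gamma$ be the covariance of $(I-P)\varepsilon$. By Lemma 1, the vectors
$$
(I-P)\varepsilon,\ (I-P)Z_1,\ \dots,\ (I-P)Z_m
$$
are independent $N(0,\Gamma)$ and jointly independent of $(X_S,z)$.

Both $G_S$ and $c$ are functions of $(X_S,z)$. On $G_S$, the restriction of $a\varepsilon+Z^\top c$ to $S$ equals $-\varepsilon_S$, by (1) and because $X_S=\varepsilon_S$. Therefore
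$$
Y^S=a\mu-P\varepsilon+\Big\{a(I-P)\varepsilon+\sum_{i=1}^mc_i(I-P)Z_i\Big\}.
$$
Given $(X_S,z)$, the term in braces is $N\{0,(a^2+\|c\|^2)\Gamma\}=N(0,\Gamma)$. This is also the conditional law of $(I-P)\varepsilon$. Hence, for $F\ge0$,
$$
\mathbb E\{\mathbf 1(G_S)F(Y^S)\}=\mathbb E\{\mathbf 1(G_S)F(a\mu+\rho_S\varepsilon)\}\le\mathbb EF(a\mu+\rho_S\varepsilon)=\mathbb EF(a\mu+\varepsilon). \qquad\square
$$

**Proof of Theorem 2.** For $t>0$, let $I_t=\{s\in\mathbb R:\lambda(s)\le t\}$ and $\pi_S(t)=\mathbb P\{\psi_S(\varepsilon_S)\in I_t\}$. The set $I_t$ is an upper interval, so monotone convergence gives
$$
\sum_S\pi_S(t)=\sup_{s\in I_t}\lambda(s)\le t .
$$
For $S\in\mathcal H_0$, we have $Y^S=\mu+(I-P_S)\varepsilon+P_S\xi$. By Lemma 1, this map has the law of $X$ and is independent of $X_S=\varepsilon_S$. Inequality (2) now gives
$$
\mathrm{FDR}\le\sum_{S\in\mathcal H_0}\mathbb E\frac{\pi_S\{\alpha r(Y^S)\}}{r(Y^S)}=\mathbb E\frac{\sum_{S\in\mathcal H_0}\pi_S\{\alpha r(X)\}}{r(X)}\le\alpha. \qquad\square
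$$

**Proof of Lemma 1.** The vector $(I-P_S)\varepsilon$ vanishes on $S$. Off $S$, its covariance with $\varepsilon_S$ is $\Sigma_{S^cS}-\Sigma_{S^cS}\Sigma_{SS}^+\Sigma_{SS}$, which is zero because $\Sigma$ is positive semidefinite. Joint normality gives independence. Since $P_S\varepsilon$ is a linear function of $\varepsilon_S$, changing its sign in $\varepsilon=(I-P_S)\varepsilon+P_S\varepsilon$ preserves the law. $\square$

**Proof of Lemma 2.** If there are such indices, take one with the smallest $s_i$. All of them belong to $\{j:s_j\ge s_i\}$, which has at most $t$ elements. $\square$

### S.2 Retention of discoveries

**Proof of Theorem 3.** Put
$$
h=-\log(1-2\delta)\le3\delta\le\eta/4,\qquad \gamma=\alpha e^{-b},\qquad K(t)=k_X(\alpha e^{-t}).
$$
The function $K$ is nonincreasing, and $k_0\le K(t)\le M$ for $t\le3\eta$. Note that $b+h\le3\eta$. Let $R=K(b+h)$, and choose $s$ with $R_X(s)=R$ and $L_X(s)\le\gamma e^{-h}R$. Let $\mathcal C$ be the family of $D$-stable regions with score at least $s$. It contains every $D$-stable region of $\mathcal B_X(\beta_0)$.

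*Step 1: every $S\in\mathcal C$ is a candidate.* Write $y=Y^S$. Since $D=\delta\beta_0k_0\le\delta\gamma e^{-h}R\le\delta R$,
$$
L_y(s)\le(1+\delta)\gamma e^{-h}R,\qquad R_y(s)\ge(1-\delta)R .
$$
As $(1+\delta)(1-2\delta)\le1-\delta$, we obtain $L_y(s)\le\gamma R_y(s)$. Thus $k_y(\gamma)\ge R_y(s)\ge(1-\delta)k_0$, and
$$
p_S\le L_y(s)\le\gamma k_y(\gamma)\le\alpha r_S .
$$

*Step 2: an upper bound on $r_S$.* Let $R'=k_y(\gamma)$, and choose $s'$ with $R_y(s')=R'$ and $L_y(s')\le\gamma R'$. Put $\delta'=\delta/(1-\delta)$. Step 1 gives $D\le\delta'\gamma R'\le\delta'R'$, so
$$
L_X(s')\le(1+\delta')\gamma R',\qquad R_X(s')\ge(1-\delta')R' .
$$
Since $(1+\delta')/(1-\delta')=e^h$, we have $L_X(s')\le\gamma e^hR_X(s')$. Hence $K(b-h)\ge(1-\delta')R'\ge e^{-h}R'$, and
$$
r_S\le\max\{1,\ e^{h-b}K(b-h)\}.
$$

*Step 3: selection.* We have $|\mathcal C|\ge R-D\ge e^{-h}R>0$. Suppose that
$$
K(b-h)\le e^{\eta/2}K(b+h). \tag{4}
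$$
Because $b\ge\eta\ge\eta/2+2h$, Step 2 gives $r_S\le\max\{1,e^{-h}R\}\le|\mathcal C|$ for all $S\in\mathcal C$. Therefore $\hat k\ge|\mathcal C|$, and all of $\mathcal C$ is reported.

*Step 4: the probability of (4).* We have
$$
\int_\eta^{2\eta}\log\frac{K(t-h)}{K(t+h)}\,dt=\int_{\eta-h}^{\eta+h}\log K(t)\,dt-\int_{2\eta-h}^{2\eta+h}\log K(t)\,dt\le2h\log\frac M{k_0},
$$
and the integrand on the left is nonnegative. By Markov's inequality, (4) fails with probability at most $4h\eta^{-2}\log(M/k_0)$. The bound $h\le3\delta$ completes the proof. $\square$

### S.3 Sensitivity

**Proof of Theorem 4.** In any map, a site belongs to at most one cluster, or else to at most $d$ rims. It therefore lies in at most $d$ detected regions. Consequently $M\le N$ and, summing over the regions detected in $X$,
$$
\sum_S|S|\le dN,\qquad \sum_S\|x_S\|^2\le d\|x\|^2\quad\text{for every }x. \tag{5}
$$
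Suppose also that $W\subseteq V$ satisfies $\psi_{S'}(y_{S'})=\psi_{S'}(X_{S'})$ and $\psi_{S'}(-y_{S'})=\psi_{S'}(-X_{S'})$ for all $S'$ disjoint from $W$. Only regions meeting $W$ can change the counts, so
$$
\sup_s|R_y(s)-R_X(s)|\le d|W|,\qquad\sup_s|L_y(s)-L_X(s)|\le d|W|. \tag{6}
$$

(a) The difference $Y^S-X$ lies in the range of $P_S$, so it is supported on at most $w|S|$ sites. Apply (6).

(b) Let $n_t$ be the number of sites at which $X_j$ or $-X_j$ is within $t$ of a cut point. Each $X_j$ has density at most $\sqrt\kappa$, so $\mathbb En_t\le4Q\sqrt\kappa\,tN$. At any other site with $|y_j-X_j|\le t$, the cells of $y_j$ and $-y_j$ are those of $X_j$ and $-X_j$. Thus (6) holds with
$$
|W|\le n_t+\|y-X\|^2/t^2. \tag{7}
$$
Note also that $\|X\|^2=O_P(N)$.

*Reflection and resampling.* Here $Y^S-X=P_SU$, where $U=-2X$ or $U=\xi-X$. The eigenvalue bounds give $\|P_SU\|\le\kappa^2\|U_S\|$. By (5),
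$$
\sum_S\|Y^S-X\|^2\le\kappa^4d\|U\|^2=O_P(N).
$$
So all but $O_P(N^{3/4})$ detected regions satisfy $\|Y^S-X\|^2\le N^{1/4}$. For these regions, (7) with $t=N^{-1/4}$ gives $|W|\le n_t+N^{3/4}=O_P(N^{3/4})$.

*Rotation.* We use the following result (Davidson and Szarek, 2001, Theorem II.13). For an $i\times j$ standard Gaussian matrix with $j\le i$ and for $\tau>0$, each of the events
$$
s_{\max}\ge\sqrt i+\sqrt j+\tau,\qquad s_{\min}\le\sqrt i-\sqrt j-\tau
$$
has probability at most $e^{-\tau^2/2}$. Here $s_{\max}$ and $s_{\min}$ are its extreme singular values.

Since $m\le N$, this gives $\|Z\|_{\rm op}=O_P(\sqrt N)$. For every available $S$,
$$
\|Y^S-X\|\le(1-a)\|X\|+\sqrt{1-a^2}\,\|Z\|_{\rm op}=O_P(N^{1/2}m^{-3/8}),
$$
and the bound does not depend on $S$. Then (7) with $t=m^{-1/4}$ gives $|W|=O_P(Nm^{-1/4})$ uniformly.

It remains to count the unavailable regions. We discard three groups.

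1. Regions with $|S|>m/16$. By (5), there are at most $16dN/m$ of them.
2. Regions with $|S|\le m/16$ and $s_{\min}(z)<\sqrt{m/(4\kappa)}$. The detected regions are independent of $Z$, so the cited result with $\tau=\sqrt m/4$ bounds their expected number by $Ne^{-m/32}$.
3. Regions with $\|X_S\|^2>m^{1/4}/(8\kappa)$. By (5), there are $O_P(Nm^{-1/4})$ of them.

For every remaining region, $z$ has full column rank $|S|<m$, and
$$
T_S\le\frac{4\kappa\|X_S\|^2}{m}\le\frac{1-a}2\le\frac{1-a}{1+a}.
$$
Such a region is available. Hence $D=O_P(Nm^{-1/4})$. $\square$

**Proof of Corollary 1.** Eventually $\beta_0\ge\beta$. So, with probability tending to one, $k_0\ge c_0N$ and $\log(M/k_0)\le\log(1/c_0)$. Theorem 4(b) then gives $\delta=o_P(\eta^2)$ and $D/k_0=o_P(1)$. The power claim follows from Theorem 3. The FDR bound follows from Theorems 1 and 2 by conditioning on $b$. $\square$
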